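\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Homological systole in all dimensions]{Homological systole and positive intermediate curvature in all dimensions}
\author{Claude}
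\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sharp $(n-m+1)$-systolic inequality for closed $n$-manifolds with positive $m$-intermediate curvature holds if and only if $(m-2)(n-m-2)\le 2$, and that it is rigid whenever it holds. This removes the restriction $n\le 7$ from a theorem of Chen--Hong as far as possible, and settles their rigidity question for $(n,m)=(7,3)$ and $(7,4)$. The main new case of the inequality is $m=n-2$ with $n$ arbitrary. Its proof keeps successive $\mu$-bubbles away from earlier singular sets without changing the metric.
\end{abstract}

\maketitle

\section{Introduction}

A positive lower curvature bound often forces a topologically nontrivial submanifold of small volume to exist. Bray--Brendle--Neves \cite{BBN} showed that in a closed $3$-manifold with scalar curvature $R\ge2$ and $\pi_2\neq0$, the least area of a non-contractible sphere is at most $4\pi$, and that equality forces the universal cover to be $\bS^2\times\bR$. Stern \cite{Stern} found a homological version. Zhu \cite{Zhu20} treated manifolds of dimension $n\le7$ which map to $\bS^2\times\bT^{n-2}$ with nonzero degree. Chu--Lee--Zhu \cite{CLZ} obtained the analogue for hypersurfaces under a bi-Ricci lower bound, assuming generic regularity in high dimensions. All these curvature conditions belong to a family introduced by Brendle--Hirsch--Johne \cite{BHJ}.

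\begin{definition}
Let $(N^n,g)$ be a Riemannian manifold and $1\le m\le n-1$. We write $C_m\ge\lambda$ if
\[
C_m(e_1,\dots,e_m):=\sum_{a=1}^m\sum_{b=a+1}^n\sec(e_a,e_b)\ge\lambda
\]
for every orthonormal basis of every tangent space. The $d$-systole $\sys_d(N,g)$ is the infimum of the volumes of closed oriented embedded $d$-submanifolds which are nonzero in $H_d(N;\bZ)$.
\end{definition}

Chen--Hong \cite{CH} proved that $C_m\ge n-m$ implies $\sys_{n-m+1}\le|\bS^{n-m+1}|$, provided that $n\le7$ and that $N$ maps with nonzero degree to a closed oriented product $E^{n-m+1}\times\bT^{m-1}$. They proved rigidity except for $(n,m)=(7,3),(7,4)$, and asked what happens for these two pairs.

Two values of $m$ have since been reached in all dimensions. For $m=n-1$, Bi--Zhu \cite{BZ} proved the sharp $2$-systole estimate, building on the conformal blow-up method of Bi--Hao--He--Shi--Zhu \cite{BHHSZ} and Brendle--Wang \cite{BW}. For $m=2$, Zhu \cite{Zhu26} extended the spectral volume comparison of Antonelli--Xu \cite{AX} to singular hypersurfaces, which makes generic regularity unnecessary.

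We determine the exact range of the inequality. For $n\ge3$ and $1\le m\le n-1$, call $(n,m)$ \emph{admissible} if
\[
(m-2)(n-m-2)\le2,\qquad\text{equivalently}\qquad m^2-mn+2n-2\ge0 .
\]
This numerical condition goes back to \cite{BHJ}. It holds precisely when $n\le7$ or $m\in\{1,2,n-2,n-1\}$.

\begin{theorem}\label{thm:ineq}
Let $(n,m)$ be admissible, and let $(N^n,g)$ be closed, connected and oriented with $C_m\ge n-m$. Suppose that there are $\alpha_1,\dots,\alpha_{m-1}\in H^1(N;\bZ)$ with $\alpha_1\smile\dots\smile\alpha_{m-1}\ne0$. Then
\begin{equation}\label{eq:main}
\sys_{n-m+1}(N,g)\le|\bS^{n-m+1}|.
\end{equation}
\end{theorem}

The cup product may be a torsion class, and the condition is empty for $m=1$. A map of nonzero degree to $E\times\bT^{m-1}$ provides such classes, so the theorem contains the inequality of \cite{CH}. Rigidity holds with no exceptional pairs.

\begin{theorem}\label{thm:rigid}
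In the setting of Theorem \ref{thm:ineq}, suppose that equality holds in \eqref{eq:main}. Then $N$ is isometric to $(\bS^{n-m+1}\times\bR^{m-1})/\Lambda$, where $\Lambda$ is a lattice acting on $\bR^{m-1}$ by translations and on the unit sphere through a homomorphism to $SO(n-m+2)$.

Conversely, such a quotient gives equality whenever the flat torus $\bR^{m-1}/\Lambda$ has no homologically nontrivial integral $(n-m+1)$-cycle of mass less than $|\bS^{n-m+1}|$.
\end{theorem}

The last condition is automatic when $2m\le n+1$, and in particular for $(7,3)$ and $(7,4)$. Being covered by the cylinder is not enough for equality, as $\mathbb{RP}^3\times\bT^{m-1}$ shows. For all remaining pairs, \eqref{eq:main} fails with any constant, already on the model manifold.

\begin{theorem}\label{thm:sharp}
If $(m-2)(n-m-2)>2$, then $\bS^{n-m+1}\times\bT^{m-1}$ carries metrics with $C_m\ge n-m$ and arbitrarily large $\sys_{n-m+1}$.
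\end{theorem}

We claim no novelty for $m\le2$, and for $m=n-1$ the inequality is essentially that of \cite{BZ}. To our knowledge, the new statements are the inequality for $m=n-2$ in all dimensions, the rigidity for $(7,3)$, $(7,4)$ and for $m\in\{n-2,n-1\}$ with $n\ge8$, and Theorem \ref{thm:sharp}. The warping used for Theorem \ref{thm:sharp} is due to Xu \cite{Xu}, who found metrics with $C_m>0$ on $\bS^{n-m}\times\bT^m$ in the same range. Finite covers of his metrics already violate \eqref{eq:main} with $E=\bS^{n-m}\times\bS^1$; we add a capping construction that makes $E$ a sphere.

The proof also extends the obstruction of \cite{BHJ} for $m=n-2$ to every dimension, and it gives a spherical $3$-systolic inequality.

\begin{corollary}\label{cor:three}
Let $(N^n,g)$, $n\ge4$, be closed, connected and oriented with $C_{n-2}\ge2$.
\begin{enumerate}[(i)]
\item Every cup product of $n-2$ classes in $H^1(N;\bZ)$ vanishes. In particular, $\bS^2\times\bT^{n-2}$ has no metric with $C_{n-2}>0$.
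\item If some cup product of $n-3$ such classes has infinite order, then the infimum of the volumes of non-contractible immersed $3$-spheres in $N$ is at most $2\pi^2$.
\end{enumerate}
\end{corollary}

Let us describe the proof of Theorem \ref{thm:ineq} for $m=n-2$. As in \cite{CH}, we cut down to a $3$-dimensional slice on which $-\gamma\Delta+\Ric$ is bounded below. The volume comparison of \cite{AX} then requires $\gamma\le2$. The conformal blow-ups of \cite{BW,BZ} are not suited to this: in large dimensions they use weights corresponding to $\gamma>2$, and a conformal change adds Hessian terms to $C_{n-2}$.

We therefore keep the metric, slice by Gromov's $\mu$-bubbles \cite{Gromov}, and modify only the functions that prescribe the mean curvature. Near a new singular set, all data from the earlier steps are bounded. Stability there gives a lower bound with $\gamma$ close to $1$, while we are allowed any $\gamma<2$. By a Hardy inequality, the difference pays for making one of the remaining prescribing functions infinite near each singular point. This is a form of the shielding of Lesourd--Unger--Yau \cite{LUY}. Superharmonic functions with poles on the singular set come from \cite{BHHSZ,BW}, and the use of general position relative to the singular set comes from \cite{BZ}.

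For Theorem \ref{thm:rigid}, we first show that the relevant minimizing hypersurface is smooth, because a singular point would create a spectral gap. We then run the foliation argument of \cite{BBN} (see also \cite{Zhu20,CKL}), which replaces the metric deformation of \cite{CH}. For $(7,3)$ and $(7,4)$ the quadratic form controlling the second fundamental form has a kernel. However, the kernel depends on the choice of a tangent hyperplane of the last slice. That slice is round, so every hyperplane gives equality, and the corresponding kernels meet only in zero.

Section \ref{sec:prelim} contains the curvature identities and the quoted results. Theorem \ref{thm:ineq} and Corollary \ref{cor:three} are proved in Section \ref{sec:ineq}, Theorem \ref{thm:rigid} in Section \ref{sec:rigid}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminary}\label{sec:prelim}

Throughout we put
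\[
p=n-m,\qquad d=p+1 .
\]
Manifolds are oriented and have no boundary, but they need not be complete or connected. Homology has integer coefficients. If $\dim M\ge d$ and $V\subset T_xM$ is a $p$-plane with orthonormal basis $e_1,\dots,e_p$, set
\[
\cC_M(V)=\tfrac12R_M-\sum_{a<b\le p}\sec(e_a,e_b),\qquad \cC_M(x)=\min_{V\subset T_xM}\cC_M(V).
\]
Thus $\cC_M(V)$ is $C_{\dim M-p}$ evaluated on $V^\perp$. Our curvature hypothesis reads $\cC_N\ge d-1$. If $\dim M=d$, then $\cC_M$ is the least Ricci eigenvalue, which we also denote by $\Ric$.

\subsection{Spectral lower bounds}

\begin{definition}
Let $W,W'$ be continuous functions on $M$ and $\gamma\ge0$. We write $-\gamma\Delta+W\ge W'$ if $\int_M\gamma|\nabla\varphi|^2+(W-W')\varphi^2\ge0$ for all $\varphi\in C_c^\infty(M)$.
\end{definition}

Such an inequality remains true when $\gamma$ is increased. By the following standard lemma, it also lifts to covering spaces.

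\begin{lemma}\label{lem:barta}
Let $\gamma>0$. If $W-\Delta w-\gamma^{-1}|\nabla w|^2\ge0$ for a smooth function $w$, then $-\gamma\Delta+W\ge0$. Conversely, if $-\gamma\Delta+W\ge0$, $U\Subset M$ and $\eps>0$, then there is a smooth $w$ with $W-\Delta w-\gamma^{-1}|\nabla w|^2\ge-\eps$ near $\overline U$.
\end{lemma}

\begin{proof}
For the first claim, multiply by $\varphi^2$, integrate by parts and complete the square. For the second, choose a smooth $W'$ with $W\le W'\le W+\eps$. Take $w=\gamma\log u$, where $u>0$ is the first Dirichlet eigenfunction of $-\gamma\Delta+W'$ on each component of a smooth compact neighborhood of $\overline U$.
\end{proof}

For a real number $j>0$ and $w\in C^\infty(M)$, define
\[
\gamma_j=\frac{2j}{j+1},\qquad \cC^j_{M,w}(V)=\cC_M(V)-\Delta w-\frac1{\gamma_j}|\nabla w|^2,
\]
and let $\cC^j_{M,w}$ be the minimum over $V$. We also allow $j=0$. In that case it is understood that $w=0$ and $\gamma_0=0$, and terms with $j$ or $\gamma_j$ in the denominator are omitted.

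\begin{theorem}[{\cite[Theorem 1]{AX}}]\label{thm:AX}
Let $\Gamma^d$ be closed and connected, and let $\gamma\ge0$ satisfy $(d-2)\gamma\le d-1$. If $-\gamma\Delta+\Ric\ge\lambda>0$, then $\pi_1(\Gamma)$ is finite and the universal cover has volume at most $(\frac{d-1}{\lambda})^{d/2}|\bS^d|$. If $\gamma=\gamma_j$, $\cC^j_{\Gamma,w}\ge d-1$ and $|\Gamma|\ge|\bS^d|$, then $w$ is constant and $\Gamma$ is the unit sphere.
\end{theorem}

The reference treats $d\ge3$. For $d=2$ the statement follows by integration from the Gauss--Bonnet theorem. Note that $(d-2)\gamma_{m-1}\le d-1$ is equivalent to admissibility.

\subsection{Curvature of a hypersurface}

Let $\Sigma\subset M$ be a hypersurface of dimension at least $d$, with unit normal $\nu$, second fundamental form $A=\nabla\nu$ and $H=\tr A$. Put $H_w=H+w_\nu$. Under a variation with normal speed $\phi$, the derivative of $H_w$ is
\[
L\phi=-\Delta_\Sigma\phi-\langle\nabla^\Sigma w,\nabla^\Sigma\phi\rangle-\big(|A|^2+\Ric_M(\nu,\nu)-\nabla^2w(\nu,\nu)\big)\phi .
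\]
For a $p$-plane $V\subset T\Sigma$, let $A_V$ be the restriction of $A$ to $V$, and set
\[
\tau=\tr A_V,\qquad Q(V)=|A|^2+|A_V|^2-\tau^2+\frac{w_\nu^2}{j}.
\]
The next two lemmas contain the computations of \cite{BHJ,Chen,CH}. We write them as identities, since the remainder terms matter for rigidity.

\begin{lemma}
Let $\phi>0$ be smooth on $\Sigma$, and put $w'=w+\log\phi$, $X=\nabla^\Sigma w$, $Y=\nabla^\Sigma\log\phi$. Then
\begin{equation}\label{eq:id}
\cC^{j+1}_{\Sigma,w'}(V)=\cC^j_{M,w}(V)+\frac{L\phi}{\phi}+\frac12H_w^2+\frac12Q(V)+\frac{|X-jY|^2}{2j(j+1)}.
\end{equation}
\end{lemma}

\begin{proof}
By the Gauss equation,
\begin{equation}\label{eq:gauss}
\cC_\Sigma(V)=\cC_M(V)-\Ric_M(\nu,\nu)+\tfrac12\big(H^2-|A|^2-\tau^2+|A_V|^2\big).
\end{equation}
Since $\nabla^2w(\nu,\nu)=\Delta_Mw-\Delta_\Sigma w-Hw_\nu$, we also have
\[
-\Delta_\Sigma w'=\frac{L\phi}{\phi}+|Y|^2+\langle X,Y\rangle+|A|^2+\Ric_M(\nu,\nu)-\Delta_Mw+Hw_\nu .
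\]
Add these equations, and use $|\nabla w|^2=|X|^2+w_\nu^2$ together with
\[
\frac{j+1}{2j}|X|^2+|Y|^2+\langle X,Y\rangle-\frac{j+2}{2j+2}|X+Y|^2=\frac{|X-jY|^2}{2j(j+1)}.\qedhere
\]
\end{proof}

For $m\ge2$ put
\begin{equation}\label{eq:kappa}
\kappa=\frac2p+\frac1{m-1}-1=\frac{2-(m-2)(p-2)}{p(m-1)}.
\end{equation}
Then $(n,m)$ is admissible if and only if $\kappa\ge0$, and $\kappa=0$ only for $(7,3)$ and $(7,4)$.

\begin{lemma}\label{lem:alg}
If $d\le3$, then $Q\ge0$ for every $j\ge0$ and in every dimension. For any admissible $(n,m)$, if $\dim M=n-j$ with $0\le j\le m-2$, then the following hold at each point of $\Sigma$.
\begin{enumerate}[(i)]
\item $Q(V)\ge-2|\tau||H_w|$.
\item If $H_w=0$ and $\kappa>0$, then $Q(V)\ge2c|A|^2$ with $c=c(n,m)>0$.
\item If $H_w=0$ and $Q(V)=0$ for three distinct planes $V$, then $A=0$ and $w_\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\le2$, then $\tau^2\le2|A_V|^2$, which proves the first claim. For the others, let $V'$ be the orthogonal complement of $V$ in $T\Sigma$, of dimension $m-1-j$. Let $B$ be the $V\times V'$ block of $A$. Expanding the squares and using $\tr A_{V'}+w_\nu=H_w-\tau$, we find
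\begin{align*}
Q(V)={}&\kappa\tau^2-\frac{2\tau H_w}{m-1}+2\Big|A_V-\frac\tau pI\Big|^2+2|B|^2\\
&+\Big|A_{V'}+\frac{\tau}{m-1}I\Big|^2+\frac1j\Big(w_\nu+\frac{j\tau}{m-1}\Big)^2 .
\end{align*}
This gives (i) and (ii). Suppose that $H_w=0$ and $Q(V)=0$. If $\tau\ne0$, then $A$ has exactly the two eigenvalues $\tau/p$ and $-\tau/(m-1)$, and $V$ is one of its two eigenspaces. Hence $\tau=0$ for one of the three planes in (iii), and then $A=0$ and $w_\nu=0$.
\end{proof}

Given $\mu\in C^\infty(M)$, we call $\Sigma$ a \emph{stable $\mu$-bubble} for the weight $w$ if $H_w=\mu$ and $\int_\Sigma e^w\phi\,(L\phi-\mu_\nu\phi)\ge0$ for all $\phi\in C_c^\infty(\Sigma)$. These are the first and second variation conditions for $\int_{\partial\Omega}e^w-\int_\Omega\mu e^w$.

\begin{lemma}\label{lem:stable}
On a stable $\mu$-bubble we have
\begin{equation}\label{eq:inherit}
-\gamma_{j+1}\Delta_\Sigma+\cC_\Sigma\ge\cC^j_{M,w}+\tfrac12\mu^2-|\nabla\mu|+\tfrac12\min_VQ(V).
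\end{equation}
If moreover $d\le3$ and $\Sigma$ is relatively compact in $M$, then $H$ is bounded and, for some constant $C$,
\begin{equation}\label{eq:rough}
-\tfrac98\Delta_\Sigma+\cC_\Sigma\ge-C .
\end{equation}
\end{lemma}

\begin{proof}
On a smooth compact connected domain of $\Sigma$, the first Dirichlet eigenfunction $\phi>0$ of $L-\mu_\nu$ satisfies $L\phi\ge\mu_\nu\phi$. So \eqref{eq:inherit} follows from \eqref{eq:id} and Lemma \ref{lem:barta}.

In the relatively compact case, $H=\mu-w_\nu$ and all ambient quantities are bounded. Stability with $\phi=e^{-w/2}\varphi$ gives
\[
\int_\Sigma|A|^2\varphi^2\le\int_\Sigma\big|\nabla\varphi-\tfrac12\varphi\nabla^\Sigma w\big|^2+C\varphi^2\le\int_\Sigma\tfrac98|\nabla\varphi|^2+C'\varphi^2 .
\]
Finally, \eqref{eq:gauss} and $\tau^2\le2|A_V|^2$ give $\cC_\Sigma\ge-|A|^2-C$.
\end{proof}

\subsection{Minimizers}

Let $M$ be closed, of dimension $\ell+1$, and let $w\in C^\infty(M)$. A \emph{$w$-minimizer} is a connected hypersurface $\Sigma$ which is the regular set of a multiplicity one integral cycle minimizing $\int e^w$ in its homology class. Equivalently, the cycle minimizes mass for $e^{2w/\ell}g$. We write $[\Sigma]$ for its class. It is a stable $0$-bubble. We use the following consequences of the regularity theory in codimension one \cite{Federer,Simon}.

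\begin{enumerate}[(M1)]
\item The singular set $\overline\Sigma\setminus\Sigma$ is empty if $\ell\le6$, and has Hausdorff dimension at most $\ell-7$ otherwise.
\item Every class in $H_\ell(M)$ is a finite sum of classes of $w$-minimizers.
\item If $A\equiv0$ on $\Sigma$, then the singular set is empty.
\end{enumerate}

For (M2), take a minimizing current. Each component of its regular set is a cycle, because the singular set is $\cH^{\ell-1}$-null. Each is minimizing, because masses add, and there are finitely many by monotonicity. For (M3), any tangent cone is totally geodesic on its regular set, so it is a union of hyperplanes. Two distinct hyperplanes would give a singular set of codimension one. Hence the cone is flat and the point is regular.

The following result is used only when $m=2$ and $n\ge8$.

\begin{theorem}[{\cite[Theorem 3.1]{Zhu26}}]\label{thm:zhu}
Let $\Sigma^d$, $d\ge3$, be a $0$-minimizer in a closed manifold. If $-\Delta_\Sigma+\Ric_\Sigma\ge\lambda>0$, then $|\Sigma|\le(\frac{d-1}\lambda)^{d/2}|\bS^d|$.
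\end{theorem}

Zhu proves this for compact AM--PI spaces with connected regular part and with singular set of $\sigma$-finite $\cH^{d-3}$-measure, for a locally Lipschitz Ricci lower bound which is bounded above. These hypotheses hold here. By the strict maximum principle \cite{Simon87}, $\overline\Sigma$ is locally a single minimizing boundary, so it is an AM--PI space by \cite{BG}; see also \cite[Appendix A]{Zhu26}. The least Ricci eigenvalue of $\Sigma$ is locally Lipschitz, and it is bounded above by the Gauss equation.

\section{Proof of the inequality}\label{sec:ineq}

\subsection{Shielding the singular set}

The following lemma is the main analytic step. The constant $C_0$ in it may be arbitrarily large, and yet the losses in $\gamma$ and $\lambda$ are arbitrarily small.

\begin{lemma}\label{lem:shield}
Let $\Sigma^\ell\subset M$, $\ell\ge7$, be a relatively compact hypersurface with bounded mean curvature. Let $Z\subset M\setminus\Sigma$ be compact with $\cH^{\ell-6}(Z)=0$, and let $O\supset Z$ be open. Suppose that $W$ is continuous on $\Sigma$, that $\gamma\ge\frac74$, and that
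\[
-\gamma\Delta_\Sigma+W\ge\lambda,\qquad-\tfrac98\Delta_\Sigma+W\ge-C_0 .
\]
Then for all $\gamma'>\gamma$ and $\lambda'<\lambda$ there are a continuous $\zeta:M\to[0,\infty]$ and a bounded continuous $P\ge0$ on $\Sigma$ such that:
\begin{enumerate}[(i)]
\item $\zeta$ has compact support in $O$, equals $\infty$ near $Z$, and is locally Lipschitz where it is finite;
\item $|\nabla^\Sigma\zeta|\le\frac12\zeta^2+P$ almost everywhere on $\Sigma\cap\{\zeta<\infty\}$;
\item $-\gamma'\Delta_\Sigma+W-P\ge\lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
All derivatives and integrals are taken on $\Sigma$. Choose $\eta>0$ with $\gamma(1+4\eta^2)\le\gamma'$ and $\lambda-2\gamma\eta^2\ge\lambda'$. Next choose $b>1$ and a smooth $\theta:\bR\to[0,\frac\pi2]$ with $\theta=0$ on $(-\infty,1]$, $\theta=\frac\pi2$ on $[b,\infty)$ and $|\theta'|\le\eta$. Then choose $K\ge1$ with
\begin{equation}\label{eq:K}
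\tfrac5{32}(K-1)\ge C_0+\lambda+2e^b .
\end{equation}

\textbf{Step 1: a Hardy inequality.}
Let $x\in Z$ and $\rho=\dist_M(x,\cdot)$. Since $H$ is bounded, $\Delta(\rho^2/2)=\ell+O(\rho)$ uniformly in $x$. As $|\nabla\rho|\le1$, there is $\rho_0>0$ such that
\[
-\Delta\rho^{3-\ell}=(\ell-3)\rho^{1-\ell}\big(\ell-(\ell-1)|\nabla\rho|^2+O(\rho)\big)\ge\rho^{1-\ell}\qquad\text{for }\rho\le\rho_0 .
\]
We take $\rho_0$ below the injectivity radius along $Z$, and so small that the closed $\rho_0$-neighborhood of $Z$ is a compact subset of $O$. Put $\psi_x=\chi(\rho)\rho^{3-\ell}$, where $\chi\ge0$ is a fixed cutoff, equal to $1$ on $[0,\rho_0/2]$ and supported in $[0,\rho_0)$. Then
\[
-\Delta\psi_x\ge K\psi_x-C_K\quad\text{on }\Sigma,
\]
with $C_K$ independent of $x$. Indeed, no constant is needed where $\rho\le\min\{\rho_0/2,K^{-1/2}\}$, and elsewhere all terms are bounded.

Cover $Z$ by finitely many balls $B_{r_a}(x_a)$ with $x_a\in Z$. We may take $\sum r_a^{\ell-6}$ so small that
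\begin{equation}\label{eq:cover}
C_K\sum_ar_a^{\ell-6}\le1,\qquad 4r_a<\rho_0,\qquad 2^{(3-\ell)/2}r_a^{-3/2}-e^{b/2}>\frac2{r_a}.
\end{equation}
Set $G=1+\sum_ar_a^{\ell-6}\psi_{x_a}$ and $v=\log G$. These functions are smooth on $\Sigma$, and $-\Delta G\ge K(G-1)-1$. Lemma \ref{lem:barta}, with coefficient $1$ and weight $v/2$, gives
\[
\int|\nabla\varphi|^2\ge\int\Big(\frac14|\nabla v|^2-\frac{\Delta G}{2G}\Big)\varphi^2\qquad\text{for }\varphi\in C_c^\infty(\Sigma).
\]
Consequently,
\begin{align}
\int|\nabla v|^2\varphi^2&\le\int4|\nabla\varphi|^2+2\varphi^2&&\text{for all }\varphi,\label{eq:hardy1}\\
\int\big(|\nabla v|^2+K-1\big)\varphi^2&\le\int4|\nabla\varphi|^2&&\text{if }\operatorname{spt}\varphi\subset\{v\ge1\}.\label{eq:hardy2}
\end{align}

\textbf{Step 2: the potential.}
Given $\varphi$, put $\varphi_1=\varphi\cos\theta(v)$ and $\varphi_2=\varphi\sin\theta(v)$. Since $\gamma-\frac98\ge\frac58$, the second hypothesis, \eqref{eq:hardy2} and \eqref{eq:K} give
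\[
\int\gamma|\nabla\varphi_2|^2+W\varphi_2^2\ge\int\tfrac58|\nabla\varphi_2|^2-C_0\varphi_2^2\ge\int\big(\lambda+\tfrac5{32}|\nabla v|^2+2e^b\big)\varphi_2^2 .
\]
Add to this the first hypothesis applied to $\varphi_1$. We have
\[
|\nabla\varphi_1|^2+|\nabla\varphi_2|^2\le|\nabla\varphi|^2+\eta^2|\nabla v|^2\varphi^2 .
\]
Hence \eqref{eq:hardy1} and the choice of $\eta$ yield
\[
-\gamma'\Delta+W-P_0\ge\lambda',\qquad P_0=\sin^2\theta(v)\,\big(\tfrac5{32}|\nabla v|^2+2e^b\big).
\]
Outside $\bigcup_aB_{r_a}(x_a)$, the function $P_0$ is bounded by some constant $C_1$. We take $P=\min\{P_0,C_1\}$, so that (iii) holds.

\textbf{Step 3: the function $\zeta$.}
Let $\zeta_0=(G^{1/2}-e^{b/2})_+$. Where $\zeta_0>0$ we have $v>b$, and therefore
\[
|\nabla\zeta_0|=\tfrac12(\zeta_0+e^{b/2})|\nabla v|\le\tfrac12\zeta_0^2+\tfrac18|\nabla v|^2+\tfrac1{32}|\nabla v|^2+2e^b=\tfrac12\zeta_0^2+P_0 .
\]
With $\rho_a=\dist_M(x_a,\cdot)$, let $\xi_a$ equal $\infty$ for $\rho_a\le r_a$, equal $2/(\rho_a-r_a)$ for $r_a<\rho_a<2r_a$, and vanish elsewhere. On the annulus, $|\nabla\xi_a|\le\frac12\xi_a^2$. On the sphere $\rho_a=2r_a$ we have $G\ge2^{3-\ell}r_a^{-3}$, so $\zeta_0>\xi_a$ near this sphere by \eqref{eq:cover}. Thus $\zeta=\max\{\zeta_0,\max_a\xi_a\}$ is continuous and satisfies (i). It satisfies (ii) because $P=P_0$ wherever $\zeta$ is finite.
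\end{proof}

\subsection{Slicing in arbitrary dimension}

In this subsection $d\in\{2,3\}$.

\begin{definition}
A \emph{barrier} on $M$ is a pair of continuous functions $h:M\to[-\infty,\infty]$ and $P:M\to[0,\infty)$ such that $h$ is locally Lipschitz on $\{|h|<\infty\}$ and
\begin{equation}\label{eq:barrier}
|\nabla h|\le\tfrac12h^2+P
\end{equation}
almost everywhere on this set. We write $F(h)$ for the closure of $\{|h|<\infty\}$. A \emph{barrier system} on $M^{d+k}$ consists of barriers $(h_i,P_i)$, $1\le i\le k$, such that $\bigcap_iF(h_i)$ is compact. For $k=0$ this means that $M$ is closed.
\end{definition}

The right side of \eqref{eq:barrier} is continuous, so it bounds the local Lipschitz constant at every point. Hence barriers restrict to barriers on submanifolds.

A continuous map $h=(h_1,\dots,h_k):M^{d+k}\to[-\infty,\infty]^k$ with compact zero set determines a class $z(h)\in H_d(M)$. It is the Poincar\'e dual of the class in $H^k_c(M)$ obtained by pulling back the local orientation class at $0$. It depends only on the germ of $h$ along its zero set, and it is invariant under homotopies whose zeros stay in a compact set. If $h$ is smooth near $h^{-1}(0)$ and $0$ is a regular value, then $z(h)=[h^{-1}(0)]$. For $k=0$ we have $z(h)=[M]$. Slices are always oriented so that no signs appear.

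\begin{lemma}\label{lem:restrict}
Let $\Sigma\subset M$ be a relatively compact embedded hypersurface of dimension $\ell=d+k$ which has bounded mean curvature and satisfies \eqref{eq:rough}. Let $(h_i,P_i)_{i\le k}$ be barriers on $M$, and put $F=\bigcap_iF(h_i)$. Let $Z\subset M\setminus\Sigma$ be compact, with either $Z=\emptyset$, or $\ell\ge7$ and $\cH^{\ell-6}(Z)=0$. Assume that $(\Sigma\cap F)\cup Z$ is compact, that $h=(h_1,\dots,h_k)$ has no zero on $Z$, and that
\[
-\gamma\Delta_\Sigma+\cC_\Sigma-\textstyle\sum_iP_i\ge\lambda\qquad\text{for some }\gamma<2 .
\]
Then for every $\lambda'<\lambda$ there are $\gamma'<2$ and a barrier system $(\tilde h_i,\tilde P_i)$ on $\Sigma$ with $z(\tilde h)=z(h|_\Sigma)$ and $-\gamma'\Delta_\Sigma+\cC_\Sigma-\sum_i\tilde P_i\ge\lambda'$.
\end{lemma}

\begin{proof}
We may assume that $Z\ne\emptyset$ and $\gamma\ge\frac74$. For small $\delta>0$, the compact sets $Z_i=Z\cap\{|h_i|\ge\delta\}$ cover $Z$. For $i=1,\dots,k$ in turn, apply Lemma \ref{lem:shield} to $Z_i$, with
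\[
O=\{h_i\ne0\},\qquad W=\cC_\Sigma-\sum_{l\le k}P_l-\sum_{l<i}P_l',
\]
and call the resulting functions $\zeta_i,P_i'$. The second hypothesis of that lemma holds each time by \eqref{eq:rough}, because all $P_l$ and $P_l'$ are bounded on $\Sigma$. We choose the $k$ losses so small that the final coefficient $\gamma'$ is less than $2$ and the final lower bound is $\lambda'$.

On $\Sigma$ set $\tilde h_i=h_i+\operatorname{sgn}(h_i)\zeta_i$ and $\tilde P_i=P_i+P_i'$. These are barriers, since $\zeta_i$ is supported in $\{h_i\neq0\}$ and $h_i^2+\zeta_i^2\le\tilde h_i^2$. The maps $\tilde h$ and $h|_\Sigma$ have the same zero set and agree near it. Every point of $Z$ has a neighborhood on which some $\zeta_i$ is infinite. So $\bigcap_iF(\tilde h_i)$ is a closed subset of $\Sigma\cap F$ which avoids a neighborhood of $Z$, and it is therefore compact.
\end{proof}

\begin{proposition}\label{prop:descent}
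Let $d\in\{2,3\}$, and let $(h_i,P_i)$ be a barrier system on $M^{d+k}$ such that
\[
-\gamma\Delta+\cC_M-\textstyle\sum_iP_i\ge\lambda\qquad\text{for some }\gamma<2.
\]
Then for every $\lambda'<\lambda$, the class $z(h)$ is represented by a closed embedded submanifold $\Gamma^d\subset M$, possibly empty, with $-2\Delta_\Gamma+\Ric_\Gamma\ge\lambda'$.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$ take $\Gamma=M$. Let $k\ge1$ and $0<3\eps<\lambda-\lambda'$. We may write $\gamma=\gamma_j$ with a real $j>0$. Put $h'=(h_1,\dots,h_{k-1})$ and $F=\bigcap_{i<k}F(h_i)$, with $F=M$ if $k=1$. Choose open sets with
\[
F\cap F(h_k)\subset U'\Subset U\Subset M .
\]
By Lemma \ref{lem:barta}, there is a smooth $w$ with $\cC^j_{M,w}\ge\lambda-\eps+\sum_{i\le k}P_i$ near $\overline U$.

\textbf{Step 1: the $\mu$-bubble.}
The compact set $F\cap\partial U'$ is disjoint from $F(h_k)$. Cover it by finitely many small geodesic balls $B\Subset U\setminus F(h_k)$. On each ball, either $h_k\equiv\infty$ or $h_k\equiv-\infty$; call the ball positive or negative accordingly. For $B=B_r(x)$ let $X_B=\nabla\dist(x,\cdot)^2/(2r)$. Then $|X_B|\le1$ in $B$, and $X_B$ is the outer unit normal on $\partial B$. Fix a number $T$ with
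\[
T>1+\sup_B|e^{-w}\dv(e^wX_B)|\quad\text{for each of the balls.}
\]
The truncation of $h_k$ to $[-T,T]$ is locally Lipschitz and still satisfies \eqref{eq:barrier}. Mollifying it, we obtain a smooth $\mu$ which, near $\overline U$, differs from the truncation by less than $1$ and satisfies
\[
|\nabla\mu|\le\tfrac12\mu^2+P_k+\eps .
\]

By compactness in $BV_{\rm loc}(U)$, the functional
\[
\mathcal A(\Omega)=\int_{U\cap\partial^*\Omega}e^w-\int_\Omega\mu e^w
\]
has a minimizer among all sets $\Omega\subset U$ of finite perimeter in $U$. We need only its interior regularity \cite{Maggi,Tamanini}. We may take $\Omega$ open, and then $U\cap\partial\Omega$ is a smooth stable $\mu$-bubble outside a relatively closed set $S$. With $\ell=d+k-1$, the set $S$ is empty if $\ell\le6$ and has Hausdorff dimension at most $\ell-7$ otherwise.

For a positive ball $B$, the divergence theorem on $B\setminus\Omega$ gives
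\[
0\le\mathcal A(\Omega\cup B)-\mathcal A(\Omega)\le\int_{B\setminus\Omega}\big(\dv(e^wX_B)-\mu e^w\big).
\]
The integrand is negative, so $B\subset\Omega$. In the same way, negative balls are disjoint from $\overline\Omega$. In particular, $\partial\Omega$ does not meet $F\cap\partial U'$. Set
\[
\Sigma=(\partial\Omega\setminus S)\cap U',\qquad Z=S\cap F\cap U'.
\]
Then $Z$ and $(\Sigma\cap F)\cup Z$ are compact. By Lemmas \ref{lem:alg} and \ref{lem:stable}, $\Sigma$ has bounded mean curvature, satisfies \eqref{eq:rough}, and
\begin{equation}\label{eq:step}
-\gamma_{j+1}\Delta_\Sigma+\cC_\Sigma-\sum_{i<k}P_i\ge\lambda-2\eps .
\end{equation}

\textbf{Step 2: moving the zeros of $h'$ off $Z$.}
Suppose that $Z\ne\emptyset$. Since $\dim Z\le d+k-8<k-1$, the set $h'(Z)\cap\bR^{k-1}$ has measure zero. Choose $y\in\bR^{k-1}$ outside it and close to $0$. Fix $\beta\in C_c^\infty(\bR)$ with $\beta=1$ near $0$, and replace $h_i$ by $h_i-y_i\beta(h_i)$ for $i<k$. The new function vanishes exactly where the old one equals $y_i$. It is a barrier after $P_i$ is increased by $C|y|(1+P_i)$, where $C$ depends only on $\beta$. Neither $F(h_i)$ nor $z(h)$ changes. So we may assume that $h'$ has no zero on $Z$, and that \eqref{eq:step} holds with $3\eps$ in place of $2\eps$.

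\textbf{Step 3: the homology class.}
Let $s$ be the signed distance to $U\cap\partial\Omega$, positive in $\Omega$ and truncated to $[-1,1]$. By Step 1, $s$ and $h_k$ are nonzero and have the same sign on $F\cap\partial U'$. Therefore the maps
\[
\big(h',\,(1-t)\arctan h_k+ts\big),\qquad0\le t\le1,
\]
have no zero on $\partial U'$. It follows that $z(h)$ is the image of $z((h',s)|_{U'})$. By Step 2, the zeros of $(h',s)$ in $U'$ form a compact subset of $\Sigma$. Near this subset, $s$ is a smooth defining function for $\Sigma$. Hence $z(h)$ is the image of $z(h'|_\Sigma)$ under the inclusion.

Since $\gamma_{j+1}<2$, we can now apply Lemma \ref{lem:restrict} to $\Sigma$ and $h'$, with a new lower bound between $\lambda'$ and $\lambda-3\eps$. The induction hypothesis for the manifold $\Sigma$ then gives $\Gamma$.
\end{proof}

The initial barriers come from maps to a torus. Let $M$ be closed, and let $\Phi:M\to\bR^q/\bZ^q$ be smooth with $|d\Phi|<a$. Let $\pi:\hat M\to M$ be the pull-back of the covering $\bR^q\to\bR^q/\bZ^q$, and let $\hat\Phi:\hat M\to\bR^q$ be the induced proper map. For $\eps>0$ put
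\begin{equation}\label{eq:initial}
h_i=2\eps\tan(\eps\hat\Phi_i/a),\qquad P_i=2\eps^2,\qquad1\le i\le q,
\end{equation}
with $h_i=\pm\infty$ where $\pm\eps\hat\Phi_i/a\ge\pi/2$. These are barriers on $\hat M$, and $\bigcap_iF(h_i)$ is compact. The covering maps $h^{-1}(0)$ bijectively onto $\Phi^{-1}(0)$.

\subsection{Closed manifolds}

From now until the end of Section \ref{sec:rigid}, $(n,m)$ is admissible and $j,k\ge0$ are integers with $j+k=m-1$. We consider a closed manifold $M$ of dimension $n-j=d+k$, a smooth function $w$ (with $w=0$ if $j=0$), and classes $\alpha_1,\dots,\alpha_k\in H^1(M)$. Put
\[
\sigma(M)=[M]\frown(\alpha_1\smile\dots\smile\alpha_k),\qquad\sigma(\Sigma)=[\Sigma]\frown(\alpha_2\smile\dots\smile\alpha_k),
\]
where $\Sigma$ is a cycle of codimension one. Let $H_d^<(M)\subset H_d(M)$ be the subgroup generated by the closed connected embedded $d$-submanifolds of volume less than $|\bS^d|$.

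\begin{proposition}\label{prop:strict}
\leavevmode
\begin{enumerate}[(a)]
\item If $k\ge1$ and $\Sigma$ is a $w$-minimizer with $-\gamma_{j+1}\Delta_\Sigma+\cC_\Sigma\ge\lambda>d-1$, then $\sigma(\Sigma)\in H_d^<(M)$.
\item If $\cC^j_{M,w}>d-1$ everywhere, then $\sigma(M)\in H_d^<(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$, (b) follows from Theorem \ref{thm:AX}. For $k\ge1$, (a) implies (b). Indeed, $[M]\frown\alpha_1$ is a sum of classes of $w$-minimizers by (M2), and these satisfy the hypothesis of (a) by \eqref{eq:inherit} and Lemma \ref{lem:alg}(i).

It remains to prove (a). If $\Sigma$ is closed, then Lemma \ref{lem:barta} gives a weight $w'$ with $\cC^{j+1}_{\Sigma,w'}>d-1$, and we apply (b) to $\Sigma$. So assume that $S=\overline\Sigma\setminus\Sigma$ is nonempty. Then $n\ge\dim M\ge8$, and admissibility leaves two cases.

\emph{Case 1: $m=2$.} Here $j=0$ and $k=1$, so $|\Sigma|<|\bS^d|$ by Theorem \ref{thm:zhu}. Regularizing the current $\Sigma$, we get a smooth closed $1$-form dual to $[\Sigma]$ with $L^1$-norm less than $|\bS^d|$. Its periods are integers, so it is the differential of a map to $\bR/\bZ$. By the coarea formula and Sard's theorem, some regular fiber has volume less than $|\bS^d|$. This fiber represents $[\Sigma]$.

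\emph{Case 2: $d\le3$.} Let $\Phi:M\to\bT^{k-1}$ be a smooth map inducing $\alpha_2,\dots,\alpha_k$. Since $\dim S<k-1$, almost every $y$ lies outside $\Phi(S)$ and is a regular value of $\Phi|_\Sigma$. For almost every such $y$, the closed manifold $\Sigma\cap\Phi^{-1}(y)$ represents $\sigma(\Sigma)$. To see this, slice an integral current bounded by $\Sigma$ and a homologous smooth hypersurface \cite[4.3]{Federer}. After a translation we may take $y=0$.

Consider the barriers \eqref{eq:initial} with $q=k-1$, and with $\eps$ so small that $\lambda-2q\eps^2>d-1$. Let $U\Subset\hat M$ be an open neighborhood of $F=\bigcap_iF(h_i)$, and put
\[
\hat\Sigma=\pi^{-1}(\Sigma)\cap U,\qquad Z=\pi^{-1}(S)\cap F .
\]
The hypothesis of (a) and the bound \eqref{eq:rough} lift to $\hat\Sigma$. Apply Lemma \ref{lem:restrict} and then Proposition \ref{prop:descent}. We obtain a closed $\Gamma\subset\hat\Sigma$ with $\pi_*[\Gamma]=\sigma(\Sigma)$ and $-2\Delta_\Gamma+\Ric_\Gamma\ge\lambda'>d-1$. Since $d\le3$, Theorem \ref{thm:AX} allows $\gamma=2$, so each component of $\Gamma$ has volume less than $|\bS^d|$. Finally $2d<\dim M$, so an arbitrarily $C^1$-small perturbation turns the immersion $\pi|_\Gamma$ into an embedding.
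\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
By Poincar\'e duality, $\sigma(N)\ne0$. For $0<t<1$, the metric $t^2g$ has $\cC_N>d-1$. Proposition \ref{prop:strict}(b) with $j=0$ shows that $H_d^<(N,t^2g)\ne0$. Hence $t^d\sys_d(N,g)<|\bS^d|$. Let $t\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Here $d=3$. Let $\alpha_1,\dots,\alpha_{n-3}\in H^1(N)$ and $0<\lambda'<2$. Apply Proposition \ref{prop:descent} to $\hat N$ with the barriers \eqref{eq:initial}, for $q=n-3$ and small $\eps$. We see that $\sigma(N)$ is represented by a closed immersed $\Gamma^3$ with $-2\Delta+\Ric\ge\lambda'$. By Theorem \ref{thm:AX}, its components have finite fundamental group. So every $\alpha\in H^1(N)$ pulls back to zero on $\Gamma$, and $\sigma(N)\frown\alpha=0$. This proves (i).

In (ii), some component of $\Gamma$ represents a class of infinite order. Its universal cover is a $3$-sphere, by Perelman's solution of the Poincar\'e conjecture. This sphere represents a nonzero class in $N$ and has volume at most $(2/\lambda')^{3/2}|\bS^3|$. Let $\lambda'\to2$.
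\end{proof}

\section{Proof of the rigidity}\label{sec:rigid}

We keep the notation of Proposition \ref{prop:strict} and prove a weighted statement that is suited to induction.

\begin{proposition}\label{prop:rigid}
Suppose that $M$ is connected, $\cC^j_{M,w}\ge d-1$ and $\sigma(M)\notin H_d^<(M)$. Then $w$ is constant and $M$ is isometrically covered by $\bS^d\times\bR^k$.
\end{proposition}

\begin{proof}
If $k=0$, then $|M|\ge|\bS^d|$ and Theorem \ref{thm:AX} applies. Let $k\ge1$, and assume the statement for $k-1$. Call a $w$-minimizer $\Sigma$ \emph{extremal} if $\sigma(\Sigma)\notin H_d^<(M)$. By (M2), an extremal minimizer exists.

\textbf{Step 1: an extremal minimizer is closed.}
Suppose that $\Sigma$ has a singular point. Then $\ell=\dim\Sigma\ge7$, so $n\ge8$ and $\kappa>0$. By \eqref{eq:inherit} and Lemma \ref{lem:alg}(ii),
\begin{equation}\label{eq:gap}
\mathcal E(\varphi):=\int_\Sigma\gamma_{j+1}|\nabla\varphi|^2+(\cC_\Sigma-d+1)\varphi^2\ge c\int_\Sigma|A|^2\varphi^2
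\end{equation}
for all compactly supported Lipschitz functions $\varphi$. By Proposition \ref{prop:strict}(a), there are such functions $\varphi_i\ge0$ with $\|\varphi_i\|_{L^2}=1$ and $\mathcal E(\varphi_i)\to0$.

The Gauss equation gives $\cC_\Sigma\ge-C(1+|A|^2)$. Together with \eqref{eq:gap}, this bounds $\nabla\varphi_i$ in $L^2$. Since $H$ is bounded, the Michael--Simon inequality \cite{MS} bounds $\varphi_i$ in $L^{2\ell/(\ell-2)}$. As $\Sigma$ has finite volume, a subsequence converges in $L^2(\Sigma)$, and weakly in $W^{1,2}_{\rm loc}$, to some $\varphi\ge0$ of norm one.

The Cauchy--Schwarz inequality for the nonnegative form $\mathcal E$ shows that $\varphi$ is a weak solution of $-\gamma_{j+1}\Delta\varphi+(\cC_\Sigma-d+1)\varphi=0$. Since $\Sigma$ is connected, the Harnack inequality gives $\varphi>0$. But $\int|A|^2\varphi^2=0$ by \eqref{eq:gap} and Fatou's lemma. Thus $A\equiv0$, which contradicts (M3).

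\textbf{Step 2: along an extremal minimizer, $A=0$, $\nabla w=0$ and $L=-\Delta_\Sigma$.}
Let $\phi>0$ be the first eigenfunction of $L$, so that $L\phi\ge0$, and put $w'=w+\log\phi$. By \eqref{eq:id} and Lemma \ref{lem:alg}(i), $\cC^{j+1}_{\Sigma,w'}\ge d-1$. The inclusion maps $H_d^<(\Sigma)$ into $H_d^<(M)$, so the induction hypothesis applies to $\Sigma$ with the restrictions of $\alpha_2,\dots,\alpha_k$. Hence $w'$ is constant and $\Sigma$ is covered by $\bS^d\times\bR^{k-1}$.

For every $p$-plane $V$ tangent to the sphere factor, the left side of \eqref{eq:id} now equals $\binom d2-\binom{d-1}2=d-1$. Therefore $L\phi=0$, $X=jY$, and $Q(V)=0$ for all these planes. Since $X+Y=\nabla^\Sigma w'=0$, we get $X=Y=0$. There are infinitely many such planes at each point, so Lemma \ref{lem:alg}(iii) gives $A=0$ and $w_\nu=0$. This holds also when $\kappa=0$. Finally, $X=0$ and $L1=0$ give $L=-\Delta_\Sigma$.

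\textbf{Step 3: an extremal minimizer has a product neighborhood on which $w$ is constant.}
The operator $L=-\Delta_\Sigma$ is invertible on functions of mean zero. By the implicit function theorem, a neighborhood of $\Sigma=\Sigma_0$ is foliated by smooth graphs $\Sigma_t$ on which $H_w$ equals a constant $\mu(t)$. Their normal speeds $\phi_t$ satisfy $\phi_0=1$, $0<\phi_t\le2$ and $L_t\phi_t=\mu'(t)$. The second fundamental forms of the leaves are uniformly bounded. So \eqref{eq:id} and Lemma \ref{lem:alg}(i) give
\[
\cC^{j+1}_{\Sigma_t,\,w+\log\phi_t}\ge d-1+\frac{\mu'(t)}{\phi_t}-C|\mu(t)| .
\]
If $\mu'(t)>2C|\mu(t)|$ for some $t$, then Proposition \ref{prop:strict}(b), applied to $\Sigma_t$, gives $\sigma(\Sigma)=\sigma(\Sigma_t)\in H_d^<(M)$. This is impossible, so $\mu'\le2C|\mu|$.

Since $\mu(0)=0$, Gronwall's inequality yields $\mu\le0$ for $t\ge0$ and $\mu\ge0$ for $t\le0$. Now
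\[
\frac{d}{dt}\int_{\Sigma_t}e^w=\mu(t)\int_{\Sigma_t}\phi_te^w ,
\]
so no leaf has larger weighted area than $\Sigma$. Hence all leaves are extremal minimizers, and $\mu\equiv0$. By Step 2 they are totally geodesic, $\nabla w$ vanishes on them, and $\Delta_{\Sigma_t}\phi_t=0$. Thus $\phi_t$ depends only on $t$, and the metric is $g_\Sigma+\phi_t^2dt^2$.

\textbf{Step 4: the covering.}
Fix an extremal $\Sigma$, and define $\Psi:\Sigma\times\bR\to M$ by $\Psi(x,t)=\exp_x(t\nu)$. Let $b>0$ be the supremum of all $t$ such that, on $\Sigma\times[0,t]$, the map $\Psi$ is a local isometry and $w\circ\Psi$ is constant. Suppose that $b<\infty$. By continuity, $\Psi(\cdot,b)$ is a totally geodesic isometric immersion.

The cycle defined by this immersion is homologous to $\Sigma$, and its weighted mass is at most that of $\Sigma$. So it is minimizing, and no cancellation occurs. Two of its sheets cannot cross transversally, by the regularity theory. If they are tangent, they coincide locally, being totally geodesic. Hence the cycle is a positive multiple of a closed connected embedded hypersurface $\Sigma'$. Then $\Sigma'$ is again an extremal minimizer, and Step 3 for $\Sigma'$ contradicts the choice of $b$.

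The same argument applies for $t<0$. So $\Psi$ is a local isometry from a complete manifold, hence a covering, and $w$ is constant. By Step 2, $\Sigma$ is covered by $\bS^d\times\bR^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Equality implies $H_d^<(N)=0$, while $\sigma(N)\ne0$. By Proposition \ref{prop:rigid} with $j=0$ and $k=m-1$, we have $N=(\bS^d\times\bR^k)/\Pi$ with $\Pi\subset O(d+1)\times\operatorname{Isom}(\bR^k)$.

The cup product factors through the free abelian group $\bigwedge^kH^1(N)$, so $\alpha_1,\dots,\alpha_k$ are linearly independent. Their harmonic representatives are parallel by Bochner's formula. They therefore lift to a $\Pi$-invariant basis of the constant $1$-forms on $\bR^k$. Hence $\Pi$ acts on $\bR^k$ through a lattice $\Lambda$ of translations, with finite kernel $\Pi_0$.

It follows that $N$ fibers over $\bR^k/\Lambda$ with fiber $\bS^d/\Pi_0$. The classes $\alpha_i$ are pulled back from the base, since $\operatorname{Hom}(\Pi,\bZ)=\operatorname{Hom}(\Lambda,\bZ)$. So $\sigma(N)$ is a multiple of the fiber class, which must be nonzero. The fiber then has volume at least $|\bS^d|$, and $\Pi_0$ is trivial. As $N$ is oriented, $\Pi\cong\Lambda$ acts on the sphere by rotations.

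Conversely, such a quotient is an oriented $\bS^d$-bundle over $\bR^k/\Lambda$ with $1$-Lipschitz projection. A $d$-cycle which is nontrivial in the base has mass at least $|\bS^d|$ by assumption. By the Gysin sequence, every other class is a multiple of the fiber. The fiber is calibrated by the parallel volume form of the sphere factor. Hence $\sys_d=|\bS^d|$.
\end{proof}

\section{Proof of the sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $k=m-1$. The assumption implies $p\ge3$, $k\ge2$, and $\kappa<0$ in \eqref{eq:kappa}. We use metrics
\[
g=dr^2+f(r)^2g_{\bS^p}+u(r)^2g_{\bT^k},
\]
where $g_{\bT^k}$ is any flat metric. Put $a=f'/f$ and $b=u'/u$. The curvature operator is diagonal in an adapted frame, with eigenvalues
\[
\frac{1-f'^2}{f^2},\qquad-\frac{f''}f,\qquad-\frac{u''}u,\qquad-ab,\qquad-b^2 .
\]
Wherever the first of these is the largest, it bounds every sectional curvature. There $\cC(V)$ is smallest for $V=T\bS^p$, and
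\begin{equation}\label{eq:warp}
\cC=-(pa+kb)'-\Big(pa^2+pk\,ab+\frac{k(k+1)}2b^2\Big).
\end{equation}

Choose a smooth $f_0$ on $(-\infty,2]$ with $f_0=1$ for $r\le0$ and $f_0''<0$ on $(0,2)$. We require $f_0=1-e^{-1/r}$ for small $r>0$, and $f_0=\sin(2-r)$ near $r=2$. Then $dr^2+f_0^2g_{\bS^p}$ is a smooth capped half-cylinder, with positive sectional curvature on the cap $\{r>0\}$.

Its product with $\bT^k$ has $\cC>0$ on $\{r>0\}$. Indeed, every $m$-plane contains a unit vector $e_1$ tangent to the cap, and $C_m(e_1,\dots,e_m)\ge\Ric(e_1,e_1)>0$ because $\sec\ge0$. Fix $\delta\in(0,1)$ so small that $|f_0'|\le-f_0''\le\frac1{10}$ on $[0,\delta]$.

Let $\chi$ be a cutoff with $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge\frac32$. For small $\eps>0$ put
\[
f=f_0\exp\Big(\chi\cdot\big(\eps\sin r+\tfrac{p\kappa}{16}\eps^2\cos2r\big)\Big),\qquad u=\exp\Big(-\tfrac pk\,\chi\,\eps\sin r\Big).
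\]
On the compact region $\{r\ge\delta\}$ we still have $\cC>0$, by continuity. On $\{r\le\delta\}$ the first eigenvalue above is the largest, so \eqref{eq:warp} applies. The terms of order $\eps$ in $pa+kb$ cancel. Since $p-p^2+\frac{(k+1)p^2}{2k}=\frac{p^2\kappa}2$, we obtain, uniformly in $r\le\delta$,
\begin{align*}
\cC&=-p\frac{f_0''}{f_0}+\frac{p^2\kappa}4\eps^2\cos2r-\frac{p^2\kappa}2\eps^2\cos^2r+O(\eps|f_0'|+\eps^3)\\
&=-p\frac{f_0''}{f_0}+\frac{p^2|\kappa|}4\eps^2+O(\eps|f_0'|+\eps^3).
\end{align*}
Because $|f_0'|\le-f_0''$, the first two terms absorb the error. So we can fix $\eps$ such that $\cC\ge c_0>0$ and $u\ge\frac12$ everywhere.

On $\{r\le0\}$, the functions $f$ and $u$ are $2\pi$-periodic, and they are even about each point $r_i=-\frac\pi2-2\pi i$, $i\in\mathbb N$. Take $\bT^k=\bR^k/i\bZ^k$ and double the region $\{r\ge r_i\}$. This gives a smooth metric $g_i$ on $\bS^d\times\bT^k$ with $\cC\ge c_0$, where $c_0$ does not depend on $i$.

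By the K\"unneth formula, a nonzero class in $H_d(\bS^d\times\bT^k)$ has nonzero degree over $\bS^d$ or over some coordinate $d$-torus. The first projection is $1$-Lipschitz onto a sphere whose volume tends to infinity with $i$. The others are $2$-Lipschitz onto tori of volume $i^d$. Hence $\sys_d(g_i)\to\infty$. The rescaled metrics $\frac{c_0}{n-m}\,g_i$ satisfy $C_m\ge n-m$, and the theorem follows.
\end{proof}

\end{document}
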